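\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\0}{\mathbf 0}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\Pdot}{\mathbf P^\bullet}
\newcommand{\Qdot}{\mathbf Q^\bullet}
\newcommand{\Idot}{\mathbf I^\bullet}
\newcommand{\Ndot}{\mathbf N^\bullet}
\newcommand{\Kdot}{\mathbf K^\bullet}
\newcommand{\pd}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

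\title{Deformation Formulas for Arbitrary Reduced Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hepler extended Milnor's double point formula to a conservation law for the
L\^e numbers of a parameterized hypersurface, valid in unfoldings with an
isolated instability. We prove an exact formula for every one-parameter
deformation of every reduced hypersurface germ. Two new terms appear. One is
non-negative and measures the degeneration of the intersection cohomology
complex. The other is a sum of orders of tame symbols on a relative polar
surface, and can be any integer. We deduce the converse of Hepler's theorem for
hypersurfaces with smooth normalization. We also show that, in Mather's nice
dimensions or in corank one, a parameterization is finitely determined if and
only if the conservation law holds in all of its unfoldings.
\end{abstract}

\maketitle

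\section{Milnor's Formula in Arbitrary Families}\label{sec:intro}

A reduced plane curve germ $V(f_0)$ with $r$ branches and delta invariant
$\delta$ satisfies Milnor's formula \cite[Theorem 10.5]{Milnor}
\[
\mu_\0(f_0)+(r-1)=2\delta .
\]
Deform the curve, and add up the left-hand side over the singular points of a
nearby fiber. The total cannot increase. By a theorem of Teissier
\cite{Teissier}, it is unchanged exactly when the deformation comes from a
deformation of the parameterization.

Hepler \cite{Hepler}, building on work with Massey \cite{HM}, found a version of
this conservation in every dimension. Let $\U$ be a neighborhood of $\0$ in
$\C^n$, $n\geq2$, let $\D$ be a small disk with coordinate $t$, and let
$f:(\D\times\U,\0)\to(\C,0)$ be analytic. Write $f_t=f(t,\cdot)$, $X=V(f)$ and
$X_t=V(f_t)$. We always assume that $f_0$ is reduced, and we call $f$ a
\textbf{deformation} of $f_0$. The Milnor number is replaced by the L\^e numbers
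$\lambda^i_{f_0,\z}$ with respect to linear coordinates $\z=(z_1,\dots,z_n)$.
The number $r-1$ is replaced by the characteristic polar multiplicities of the
\textbf{comparison complex}
\[
\Ndot_{X_0}=\ker\big(\Q^\bullet_{X_0}[n-1]\to\Idot_{X_0}\big),
\]
where $\Idot$ denotes the intersection cohomology complex.

Put $V_i=V(z_1,\dots,z_i)\subseteq\U$, with $V_0=\U$. In a formula of index $i$,
the symbol $\sum_p$ means the sum over $p\in B_\epsilon\cap X_{t_0}\cap V_i$,
for $0<|t_0|\ll\epsilon\ll1$. The main theorem of \cite{Hepler} says that, if
$\z$ is an IPA-tuple for $f_0$, then
\begin{align}
\lambda^i_{f_0,\z}(\0)+\lambda^i_{\Ndot_{X_0},\z}(\0)
 &=\sum_p\Big(\lambda^i_{f_{t_0},\z}(p)+\lambda^i_{\Ndot_{X_{t_0}},\z}(p)\Big)
 &&(0\le i\le n-2),\label{eq:H1}\\
\lambda^i_{f_0,\z}(\0)&=\sum_p\lambda^i_{f_{t_0},\z}(p)
 &&(1\le i\le n-2).\label{eq:H2}
\end{align}
We call \eqref{eq:H1} the \textbf{conservation law}. The theorem has three
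hypotheses. First, the normalization $\wt X_0$ is a rational homology manifold.
Second, $f$ is an unfolding, that is, it comes from a deformation of the map
$\wt X_0\to\C^n$. Third, the instability is isolated. This means that $d\le0$,
where
\[
E=\supp\phi_t\Q^\bullet_X\subseteq\Sigma f_0,\qquad d=\dim_\0E
\]
(and $d=-1$ if $\0\notin E$). We call $E$ the \textbf{instability locus}.

\medskip

\textbf{What is the formula when all three hypotheses are dropped?} The third is
the serious one. It excludes a family as simple as a cuspidal edge opening into
a curve of nodes. Without it the relative polar curve of $f$ with respect to
$t$, on which the proof in \cite{Hepler} rests, is no longer a curve.

We work instead on a polar \emph{surface}, the part of
$V(z_1,\dots,z_i,\pd f/\pd z_{i+2},\dots,\pd f/\pd z_n)$ of dimension two that
is not contained in $X$. On its normalization, $f$ and $t$ may vanish along a
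common curve $C$, to orders $v_C(f)$ and $v_C(t)$. Then $f^{v_C(t)}/t^{v_C(f)}$
restricts to a non-zero meromorphic function on $C$. The \textbf{polar defect}
$\rho^i$ is the sum of the orders of these functions at the origin
(Definition~\ref{def:rho}). We need two more numbers, both $i$-dimensional
characteristic polar multiplicities at $\0$. Let $\mu^i$ be that of the
vanishing cycles of $t$ on $X$. Let $\nu^i$ be that of the composition factors
of $\psi_t\Idot_X$ which are supported in $\Sigma f_0$.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:A}
Let $f$ be any deformation of any reduced germ $f_0$, and let $\z$ be admissible.
For $0\le i\le n-2$,
\begin{align*}
\lambda^i_{f_0,\z}(\0)+\lambda^i_{\Ndot_{X_0},\z}(\0)
 &=\sum_p\Big(\lambda^i_{f_{t_0},\z}(p)+\lambda^i_{\Ndot_{X_{t_0}},\z}(p)\Big)
   +\nu^i-\rho^i,\\
\lambda^i_{f_0,\z}(\0)&=\sum_p\lambda^i_{f_{t_0},\z}(p)+\mu^i-\rho^i .
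\end{align*}
Here $\nu^i\ge0$, with equality for every unfolding; $\rho^i=0$ for $i\ge d$;
and $\mu^i=0$ for $i>d$.
\end{thm}

Almost all coordinates are admissible, and when $d\le0$ every IPA-tuple for
$f_0$ is admissible. So Theorem~\ref{thm:A} contains Hepler's theorem. The polar
defect cannot be removed, or traded for an inequality: for each $i\le n-3$ it
takes every integer value, even for unfoldings of corank one monogerms
(Example~\ref{ex:all}). There is also a surface none of whose stabilizations
obeys the conservation law (Example~\ref{ex:none}).

\medskip

\textbf{Which deformations satisfy Hepler's formulas as they stand?} For smooth
$\wt X_0$ we answer this completely. If $\ell$ is a linear form on $\C^n$, put
$f^{[k]}(t,\z)=f(t\,\ell(\z)^k,\z)$. This is again a deformation of $f_0$.

\begin{thm}[Theorem~\ref{thm:converse}]
Suppose that $\wt X_0$ is smooth. A deformation $f$ satisfies \eqref{eq:H1} and
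\eqref{eq:H2} in admissible coordinates if and only if it is an unfolding with
an isolated instability. This is also equivalent to the validity of
\eqref{eq:H1} for both $f$ and $f^{[1]}$, for almost all $\ell$ and $\z$.
\end{thm}

\begin{thm}[Theorem~\ref{thm:findet}]
Let $\pi_0:(\C^{n-1},S)\to(\C^n,\0)$ be finite and generically one-to-one.
Suppose that $n\le15$ or that $\pi_0$ has corank at most one. Then $\pi_0$ is
finitely determined if and only if all of its unfoldings obey the conservation
law.
\end{thm}

The key to the last two statements is that, when $d\ge1$, the polar defect
$\rho^{d-1}$ of $f^{[k]}$ grows linearly in $k$ (Theorem~\ref{thm:growth}).
Related work is discussed in Section~\ref{subsec:literature}. The known results
that we use, labelled (C1)--(C6) and (S1)--(S4), are stated in the two
appendices.

\section{Characteristic Polar Multiplicities and Admissible Coordinates}
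\label{sec:coords}

All sheaves have rational coefficients. We include the shift $[-1]$ in the
functors $\psi$ and $\phi$, so that they preserve perversity. For a reduced
function $g$ on an open subset of $\C^m$, put
\[
\Psi_g=\psi_g\Q^\bullet[m],\qquad \Phi_g=\phi_g\Q^\bullet[m],\qquad
\Qdot_{V(g)}=\Q^\bullet_{V(g)}[m-1].
\]
There are short exact sequences of perverse sheaves
\begin{gather}
0\to\Qdot_{V(g)}\to\Psi_g\to\Phi_g\to0,\qquad
0\to\Ndot_{V(g)}\to\Qdot_{V(g)}\to\Idot_{V(g)}\to0,\label{eq:ses}\\
0\to\Qdot_{X_0}\to\psi_t\Qdot_X\to\phi_t\Qdot_X\to0.\label{eq:ses2}
\end{gather}
We shrink $\D$ and $\U$ freely. ``Almost all'' refers to Lebesgue measure.

Let $\Pdot$ be a perverse sheaf on $\U$ with nowhere dense support. Let
$\PP^i=\PP\langle dz_1,\dots,dz_{i+1}\rangle$, let $\tau$ be the projection from
the projectivized cotangent bundle to its base, and consider the analytic set
\[
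\Theta^i(\Pdot)=\tau\big(\PP SS(\Pdot)\cap(\U\times\PP^i)\big).
\]
Following Massey \cite[Section 5]{enriched}, we say that $\z$ is
\textbf{isolating for $\Pdot$ in level $i$} if
$\dim_\0\Theta^i(\Pdot)\cap V_i\le0$. This condition involves only
$z_1,\dots,z_{i+1}$. We say that $\z$ is \textbf{isolating} if it is so in all
levels $0\le i\le n-2$. At a point $p\neq\0$, one translates $V_i$ to pass
through $p$. If $\z$ is isolating at $\0$, then $(z_1,\dots,z_i)$ is finite on
$\Theta^i(\Pdot)$ near $\0$, so $\z$ is isolating at all nearby points.

For isolating $\z$, the cycle $\PP CC(\Pdot)$ meets $\U\times\PP^i$ properly.
Indeed, $(z_1,\dots,z_{i+1})$ induces a finite map from the intersection to
$\PP T^*\C^{i+1}$ with isotropic image, so the intersection has dimension at
most $i$. By \cite{numinv} and \cite[Section 5]{enriched}, the characteristic
polar multiplicities are then given by
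\begin{equation}\label{eq:lambda}
\lambda^i_{\Pdot,\z}(\0)=\big(\Lambda^i_{\Pdot,\z}\cdot V_i\big)_\0,\qquad
\Lambda^i_{\Pdot,\z}=\tau_*\big(\PP CC(\Pdot)\cdot(\U\times\PP^i)\big),
\end{equation}
and the L\^e numbers are $\lambda^i_{g,\z}=\lambda^i_{\Phi_g,\z}$. These numbers
are non-negative and additive in exact sequences. Formula \eqref{eq:lambda}
extends linearly to differences of characteristic cycles. The conormal variety
$T^*_Z\U$ of an irreducible $Z$ contributes $[Z]$ to $\Lambda^i$ if $\dim Z=i$,
and nothing if $\dim Z<i$. So, for a cycle $\sum m_Z[T_Z^*\U]$ in which every
$Z$ has dimension at most $i$,
\begin{equation}\label{eq:top}
\lambda^i(\0)=\sum_{\dim Z=i}m_Z\,(Z\cdot V_i)_\0 .
\end{equation}

\begin{lem}\label{lem:generic}
If $z_1,\dots,z_j$ are isolating for $\Pdot$ in all levels less than $j$, then a
generic $z_{j+1}$ makes them isolating in level $j$. Almost all $\z$ are
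isolating for $\Pdot$.
\end{lem}

\begin{proof}
Choose a Whitney stratification adapted to $\Pdot$ in which $V_j$ is a union of
strata. Let $q\neq\0$ be a point of $\Theta^j(\Pdot)\cap V_j$ near $\0$, and let
$\xi\in SS(\Pdot)_q$ be a non-zero combination of $dz_1,\dots,dz_{j+1}$. By the
hypothesis in level $j-1$, the coefficient of $dz_{j+1}$ is not zero. Since
$\xi$ vanishes on the stratum through $q$, this point is critical for $z_{j+1}$
on its stratum. A generic linear form has no such critical point in a punctured
neighborhood of $\0$. This proves the first claim.

Being isolating is an open condition on $\z$. Indeed, if $\Theta^i(\Pdot)\cap V_i$
misses a small sphere, it does so for all nearby coordinates, and it is then
finite inside the ball. The second claim now follows from Fubini's theorem.
\end{proof}

\begin{lem}\label{lem:specialize}
Let $\Pdot$ be a perverse sheaf supported in $X$, and put
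$\Pdot_{t_0}=\Pdot|_{V(t-t_0)}[-1]$. If $\z$ is isolating for $\psi_t\Pdot$ at
$\0$, then it is isolating for $\Pdot_{t_0}$ at all points of $B_\epsilon$, and
\[
\lambda^i_{\psi_t\Pdot,\z}(\0)=\sum_p\lambda^i_{\Pdot_{t_0},\z}(p).
\]
\end{lem}

\begin{proof}
Let $\mathcal L$ be the family of characteristic cycles given by (C5), and let
$A=\PP\mathcal L\cap(\D\times\U\times\PP^i)$. By hypothesis,
$(t,z_1,\dots,z_i)$ is finite on $\tau(A)$ near $\0$, which gives the first
claim. Also $\dim A\cap V(t)\le i$, so $A$ is a proper intersection. The
push-forward $\Lambda$ of the intersection cycle has dimension $i+1$, and the
projection formula gives
\[
\Lambda\cdot V(t)=\Lambda^i_{\psi_t\Pdot,\z},\qquad
\Lambda\cdot V(t-t_0)=\Lambda^i_{\Pdot_{t_0},\z}.
\]
Now intersect with $V_i$ and use conservation of intersection numbers.
\end{proof}

\begin{defin}
The coordinates $\z$ are \textbf{admissible} for $f$ if they are isolating for
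$\psi_t\Qdot_X$ at $\0$.
\end{defin}

This one condition makes every term of our formulas well defined. By
\eqref{eq:ses}, \eqref{eq:ses2} and (C2), admissible coordinates are isolating
for $\Qdot_{X_0}$, $\Ndot_{X_0}$, $\Idot_{X_0}$, $\Psi_{f_0}$, $\Phi_{f_0}$,
$\phi_t\Qdot_X$ and $\psi_t\Idot_X$. By (C2) and (C5), they are isolating for
$\psi_t\Psi_f$. Lemma~\ref{lem:specialize} takes care of the nearby fibers.

The coordinates $\z$ form an \textbf{IPA-tuple} for $f_0$ if each $f_0|_{V_i}$
is a deformation of $f_0|_{V_{i+1}}$ with isolated polar activity. By
\cite[Section 2]{Hepler}, this means that
$dz_{i+1}\notin SS(\Q^\bullet_{X_0\cap V_i})_q$ for all $q\ne\0$ near $\0$, the
microsupport being taken in $T^*V_i$.

\begin{lem}\label{lem:IPA}
If $d\le0$, then every IPA-tuple for $f_0$ is admissible for $f$.
\end{lem}

\begin{proof}
By \eqref{eq:ses2}, $\psi_t\Qdot_X$ and $\Qdot_{X_0}$ agree away from $\0$. We
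show by induction on $i$ that $\z$ is isolating for $\Qdot_{X_0}$ in level $i$.
Let $q\ne\0$ be a point of $V_i$ near $\0$. By the case $i-1$ (or trivially, if
$i=0$), $V_i$ is non-characteristic at $q$. If $q\in\Theta^i(\Qdot_{X_0})$, some
covector in $SS(\Qdot_{X_0})_q$ therefore restricts to $dz_{i+1}$ on $V_i$. By
(C3), this contradicts the IPA condition.
\end{proof}

\section{Unfoldings and $\Kdot$}\label{sec:unfold}

On the smooth part of $X_0$, the complex $\psi_t\Idot_X$ is the shifted constant
sheaf of rank one. So its composition factors near $\0$ are the intersection
cohomology complexes of the components of $X_0$, each occurring once, together
with simple objects supported in $\Sigma f_0$. Let $\Kdot$ be the direct sum of
the latter. Then
\begin{equation}\label{eq:K}
CC(\psi_t\Idot_X)=CC(\Idot_{X_0})+CC(\Kdot).
\end{equation}
For admissible $\z$ we put
\[
\nu^i=\lambda^i_{\Kdot,\z}(\0),\qquad \mu^i=\lambda^i_{\phi_t\Qdot_X,\z}(\0).
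\]

\begin{defin}
The deformation $f$ is an \textbf{unfolding} if $X$ is the image of a map germ
$\pi:\D\times\wt X_0\to\D\times\U$ of the form $\pi(t,x)=(t,\pi_t(x))$, where
$\pi_0$ is the normalization of $X_0$. No condition is imposed on the
singularities of $\wt X_0$.
\end{defin}

\begin{lem}\label{lem:unfold}
If $f$ is an unfolding, then $\Kdot=0$, and every $f^{[k]}$ is an unfolding.
\end{lem}

\begin{proof}
The map $\pi$ is finite, and it is an isomorphism onto $X$ near each smooth
point of $X_0$. Every component of $X$ contains such points, so $\pi$ is the
normalization of $X$. Hence $\Idot_X=\pi_*\Idot_{\D\times\wt X_0}$, and proper
base change gives $\psi_t\Idot_X=\pi_{0*}\Idot_{\wt X_0}=\Idot_{X_0}$.

By the implicit function theorem, the equation
$\theta=t\,\ell(\pi_\theta(x))^k$ has a unique small solution
$\theta=\theta(t,x)$. It is analytic, and $\theta(0,x)=0$. The map
$(t,x)\mapsto(t,\pi_{\theta(t,x)}(x))$ has image $V(f^{[k]})$.
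\end{proof}

\section{The Polar Defect}\label{sec:defect}

Let $T$ be an irreducible normal surface germ, and let $g,h$ be non-zero
analytic functions on $T$. For an irreducible curve germ $C\subset T$, write
$v_C$ for the order of vanishing along $C$. Up to sign, the \textbf{tame symbol}
of $g$ and $h$ along $C$ is the non-zero meromorphic function
\[
\{g,h\}_C=\big(g^{v_C(h)}/h^{v_C(g)}\big)\big|_C .
\]
We write $\ord_C$ for the order of a meromorphic function on $C$ at the base
point, computed on the normalization of $C$. The next lemma is the classical
reciprocity law around a point of a surface. We include its proof.

\begin{lem}\label{lem:recip}
$\sum_C\ord_C\{g,h\}_C=0$.
\end{lem}

\begin{proof}
Take a resolution of $T$ on which the fiber over the base point and the zero set
of $gh$ together form a simple normal crossing divisor $\bigcup D_j$. Let $a_j$
and $b_j$ be the orders of $h$ and $g$ along $D_j$. The function
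$g^{a_j}/h^{b_j}$ on $D_j$ has order $a_jb_k-b_ja_k$ at each point of
$D_j\cap D_k$, and has no other zeros or poles. This expression is antisymmetric
in $j$ and $k$, so the sum of all these orders is zero. The orders on a compact
$D_j$ add up to zero. The remaining $D_j$ are the normalizations of the curves
$C\subseteq V(gh)$, and the symbol is $1$ on all other curves.
\end{proof}

\begin{lem}\label{lem:polarcurve}
Let $g$ be reduced on $\U$, let $p\in V(g)\cap V_i$, and suppose that $\z$ is
isolating for $\Psi_g$ at $p$. Near $p$, the equations
\[
z_1=\dots=z_i=\frac{\pd g}{\pd z_{i+2}}=\dots=\frac{\pd g}{\pd z_n}=0
\]
define a (possibly zero) one-dimensional cycle in the complement of $V(g)$. Its
closure $\Gamma_i(g)$ satisfies
$\lambda^i_{\Psi_g,\z}(p)=(\Gamma_i(g)\cdot V(g))_p$.
\end{lem}

\begin{proof}
Let $G_g$ be the closure of the graph of $[dg]$. All components of
$G_g\cap(\U\times\PP^i)$ have dimension at least $i+1$. By (C2), the part of this
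set over $V(g)$ has dimension at most $i$. So, over a neighborhood of $p$, the
intersection is proper and has no component over $V(g)$. The push-forward
$\Gamma$ of the intersection cycle is therefore the closure of the cycle cut out
by $\pd g/\pd z_{i+2},\dots,\pd g/\pd z_n$ outside $V(g)$. By (C2) and the
projection formula, $\Lambda^i_{\Psi_g,\z}=\Gamma\cdot V(g)$. Since
$\Gamma\cap V(g)\cap V_i$ is finite near $p$, the cycle $\Gamma\cdot V_i$ is a
curve with no component in $V(g)$. Thus it equals $\Gamma_i(g)$, and
\eqref{eq:lambda} gives the formula.
\end{proof}

From now on $\z$ is admissible for $f$. Consider the complex subspace
\[
Z_i(f)=V\Big(z_1,\dots,z_i,\frac{\pd f}{\pd z_{i+2}},\dots,
\frac{\pd f}{\pd z_n}\Big)\subseteq\D\times\U .
\]
The $i$-th \textbf{polar surface} $S_i=\sum m_TT$ is the sum of the
two-dimensional components $T$ of $Z_i(f)$ at $\0$ which are not contained in
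$X$, taken with their multiplicities in $Z_i(f)$. By Lemma~\ref{lem:polarcurve}
for $f_0$, no such $T$ lies in $V(t)$.

\begin{defin}\label{def:rho}
The $i$-th \textbf{polar defect} of $f$ is
\[
\rho^i=\rho^i_{f,\z}=\sum_Tm_T\sum_C\ord_C\{f,t\}_C ,
\]
where $C$ runs over the irreducible curve germs in the normalization of $T$ on
which both $f$ and $t$ vanish. We call these the \textbf{defect curves}.
\end{defin}

For instance, suppose that $T$ is smooth along $C\setminus\{\0\}$, that $t$ is a
local equation for $C$ there, and that $f|_T=c\,t^b+O(t^{b+1})$ with $c\ne0$.
Then $\{f,t\}_C$ is the leading coefficient $c$, which may have a zero or a pole
at $\0$.

The polar defect measures the failure of the two nearby cycle functors to
commute. Put
\[
R=CC(\psi_t\Psi_f)-CC(\Psi_{f_0}).
\]
This cycle does not depend on $\z$.

\begin{prop}\label{prop:commutator}
For $0\le i\le n-2$,
\[
\lambda^i_{R,\z}(\0)=\sum_p\lambda^i_{\Psi_{f_{t_0}},\z}(p)
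-\lambda^i_{\Psi_{f_0},\z}(\0)=\rho^i .
\]
\end{prop}

\begin{proof}
The first equality is Lemma~\ref{lem:specialize}. For the second, let $s$ be $0$
or $t_0$, and let $p\in B_\epsilon\cap X_s\cap V_i$. By
Lemma~\ref{lem:polarcurve}, $Z_i(f)\cap V(t-s)$ is a curve at its points near $p$
and outside $X$. As $Z_i(f)$ is given by $n-1$ equations in $\C^{n+1}$, it is a
complete intersection surface at those points. Hence, near $p$, the cycles
$S_i\cdot V(t-s)$ and $\Gamma_i(f_s)$ differ only by components contained in $X$.
For $s=t_0$ there are no such components, because the curve $S_i\cap X$ meets
$V(t-t_0)$ in a finite set.

Apply Lemma~\ref{lem:recip} to $f$ and $t$ on the normalization of each $T$, and
add the results with weights $m_T$. Three kinds of curves contribute.

If $v_C(t)>0=v_C(f)$, the symbol is $f^{v_C(t)}$. These curves, with weights
$m_Tv_C(t)$, push forward to $\Gamma_i(f_0)$. Their total contribution is
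$(\Gamma_i(f_0)\cdot V(f_0))_\0=\lambda^i_{\Psi_{f_0},\z}(\0)$.

If $v_C(f)>0=v_C(t)$, the symbol is $t^{-v_C(f)}$. These curves, with weights
$m_Tv_C(f)$, push forward to the part $H$ of $S_i\cdot V(f)$ that is not
contained in $V(t)$. Their total contribution is the negative of
\[
(H\cdot V(t))_\0=\sum_p\big(S_i\cdot V(f)\cdot V(t-t_0)\big)_p
=\sum_p\big(\Gamma_i(f_{t_0})\cdot V(f_{t_0})\big)_p
=\sum_p\lambda^i_{\Psi_{f_{t_0}},\z}(p).
\]

The defect curves contribute $\rho^i$. The three contributions add up to zero.
\end{proof}

\begin{prop}\label{prop:vanish}
\begin{enumerate}
\item[(a)] Every defect curve of $S_i$ maps into $E\cap V_i$.
\item[(b)] If $i\ge d$, then $\dim_\0E\cap V_i\le0$ and $\rho^i=0$.
\item[(c)] The cycle $R$ lies over a set of dimension at most $d-1$. In
particular, for $i\ge d-1$, the number $\rho^i$ depends on the admissible tuple
$\z$ only through $z_1,\dots,z_i$.
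\end{enumerate}
\end{prop}

\begin{proof}
We first note the following, for $q\ne\0$ in $X_0\cap V_i$ and near $\0$:
\begin{equation}\label{eq:inE}
SS(\Qdot_X)_q\cap\langle dt,dz_1,\dots,dz_{i+1}\rangle\neq0
\quad\Longrightarrow\quad q\in E .
\end{equation}
Indeed, if $q\notin E$, then $V(t)$ is non-characteristic at $q$ by (C4). By
(C3), a non-zero covector in the intersection would show that
$q\in\Theta^i(\Qdot_{X_0})$, contrary to admissibility.

(a) Let $q\neq\0$ be in the image of a defect curve. It is a limit of points of
$Z_i(f)\setminus X$, at which $df\in\langle dt,dz_1,\dots,dz_{i+1}\rangle$. By
(C2) and \eqref{eq:inE}, $q\in E$.

(b) The conormal variety of each component of $E$ lies in $SS(\phi_t\Qdot_X)$.
Its fibers have dimension at least $n-i$, so they meet
$\langle dz_1,\dots,dz_{i+1}\rangle$ non-trivially. Thus
$E\subseteq\Theta^i(\phi_t\Qdot_X)$, and $E\cap V_i$ contains no curve. By (a),
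there are no defect curves.

(c) Suppose $R\neq0$, and let $m[T^*_Z\U]$, $m\ne0$, be a term of $R$ with
$e=\dim Z$ maximal. Since $R$ vanishes over the smooth part of $X_0$, we have
$e\le n-2$. Take a generic point $q\in Z$ as origin, with generic coordinates.
By \eqref{eq:top} and Proposition~\ref{prop:commutator}, the $e$-th polar defect
at $q$ is $m$. By (b), $e<\dim_qE\le d$. The last claim follows from
\eqref{eq:top}.
\end{proof}

We now show that a non-isolated instability can always be made to produce a
polar defect.

\begin{thm}\label{thm:growth}
Suppose that $d\ge1$. For almost all $\ell$ and almost all $\z$, the tuple $\z$
is admissible for every $f^{[k]}$, and there is an integer $c\ge1$ such that
\[
\rho^{d-1}_{f^{[k]},\z}=\rho^{d-1}_{f,\z}+kc\qquad\text{for all }k\ge0 .
\]
\end{thm}

\begin{proof}
Put $\beta(t,\z)=(t\ell^k,\z)$, so that $f^{[k]}=f\circ\beta$, and let
$X^{[k]}=V(f^{[k]})$.

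\emph{Step 1: the instability locus of $f^{[k]}$ is contained in $E$.} This step
holds for all $d$ and $\ell$. By (C2) and (C4), a point $q\in X_0$ lies outside
$E$ if and only if $|\pd_tf|\le M\|\pd_\z f\|$ near $(0,q)$, for some constant
$M$. We have
\[
\pd_tf^{[k]}=\ell^k\,(\pd_tf)\circ\beta,\qquad
\pd_\z f^{[k]}=(\pd_\z f)\circ\beta+t\,\big((\pd_tf)\circ\beta\big)\,d(\ell^k).
\]
So such an inequality for $f$ gives one for $f^{[k]}$ when $t$ is small.

It follows that $\psi_t\Qdot_{X^{[k]}}$ and $\psi_t\Qdot_X$ have the same
characteristic cycle outside $E\cap V(\ell)$. Outside $E$, both complexes are
$\Qdot_{X_0}$. Outside $V(\ell)$, the map $\beta$ is biholomorphic, fixes $V(t)$
pointwise and multiplies $t$ by a unit, so (C6) applies.

\emph{Step 2: reduction to the case where $\ell$ is the $d$-th coordinate.} Fix a
Whitney stratification of $X$ in which $E$ is a union of strata. By
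Lemma~\ref{lem:generic} and the theorems of Fubini and Sard, almost all $\ell$
and $\z$ have the following properties.
\begin{enumerate}
\item[(i)] The tuple $\z$ is admissible for every $f^{[k]}$.
\item[(ii)] Some tuple $\w=(z_1,\dots,z_{d-1},\ell,w_{d+1},\dots,w_n)$ is
admissible for $f$.
\item[(iii)] Near $\0$, the space $V_{d-1}$ meets $E\setminus\{\0\}$ only in
$d$-dimensional strata, and meets these transversely.
\end{enumerate}
By Proposition~\ref{prop:vanish}(b) for $\w$, we have
$E\cap V_{d-1}\cap V(\ell)=\{\0\}$. So $E\cap V_{d-1}$ is a curve on which $\ell$
vanishes only at $\0$.

The tuple $\w$ is admissible for every $f^{[k]}$. In levels $i\le d-2$ this is
(i). In levels $i\ge d-1$ it follows from (ii) and Step 1, because
$V(w_1,\dots,w_i)$ meets $E\cap V(\ell)$ only at $\0$. By Step 1 and
Proposition~\ref{prop:vanish}(c), we may compute all the numbers
$\rho^{d-1}_{f^{[k]},\z}$ with $\w$ in place of $\z$.

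\emph{Step 3: the symbols.} For $j>d$ we have
$\pd f^{[k]}/\pd w_j=(\pd f/\pd w_j)\circ\beta$. Hence
$Z_{d-1}(f^{[k]})=\beta^{-1}Z_{d-1}(f)$. The defect curves of both deformations
lie over $E\cap V_{d-1}$. Near this curve, with the origin removed, $\beta$ is
biholomorphic and fixes $V(t)$ pointwise. So $\beta$ identifies the two sets of
defect curves, preserving multiplicities and orders of vanishing. Since
$t\circ\beta=t\ell^k$,
\[
\{f^{[k]},t\}_C=\ell^{\,kv_C(f)}\,\{f,t\}_C .
\]
This proves the formula, with $c=\sum_Tm_T\sum_Cv_C(f)\ord_C\ell$. Every term of
this sum is positive.

\emph{Step 4: there is a defect curve.} Let $q\neq\0$ be a point of
$E\cap V_{d-1}$ near $\0$. By (iii), and since $\ell$ is not constant on any
branch of this curve, $dw_1,\dots,dw_d$ are independent on $T_qE$. Let $G_f$ be
the closure of the graph of $[df]$, and put
\[
A=G_f\cap\big((\D\times V_{d-1})\times\PP\langle dt,dw_1,\dots,dw_d\rangle\big).
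\]
This set is cut out by $n-1$ equations from a variety of dimension $n+1$, so its
components have dimension at least two. By (C2) and (C4), it contains
$(q,[dt])$.

We claim that, over a neighborhood of $q$, the set $A\cap V(f)$ is the curve
$(E\cap V_{d-1})\times\{[dt]\}$. A point of $A\cap V(f)$ with $t=t_0\neq0$ lies
over $\Theta^{d-1}(\Qdot_{X_{t_0}})\cap V_{d-1}$, by (C2) and (C3). By (C5) and
admissibility, these sets accumulate in $V(t)$ only at $\0$, so there are no such
points near $q$. A point with $t=0$ lies over $E$, by \eqref{eq:inE}. Its
covector vanishes on the tangent space of $E$, so it is a multiple of $dt$. This
proves the claim.

A component of $A$ through $(q,[dt])$ therefore has dimension exactly two, is not
contained in $V(f)$, and contains this curve. Outside $V(f)$, the projection
identifies $A$ with $Z_{d-1}(f)$. So the polar surface contains the branch of
$E\cap V_{d-1}$ through $q$, and a defect curve lies over that branch.
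\end{proof}

\section{The Conservation Law and Its Converse}\label{sec:main}

\subsection{Main Result}

\begin{thm}\label{thm:main}
Let $f$ be any deformation of a reduced germ $f_0$, and let $\z$ be admissible.
For $0\le i\le n-2$ and $0<|t_0|\ll\epsilon\ll1$,
\begin{align}
\lambda^i_{f_0,\z}(\0)+\lambda^i_{\Ndot_{X_0},\z}(\0)
 &=\sum_p\Big(\lambda^i_{f_{t_0},\z}(p)+\lambda^i_{\Ndot_{X_{t_0}},\z}(p)\Big)
   +\nu^i-\rho^i,\label{eq:M1}\\
\lambda^i_{f_0,\z}(\0)&=\sum_p\lambda^i_{f_{t_0},\z}(p)+\mu^i-\rho^i .
\label{eq:M2}
\end{align}
Moreover:
\begin{enumerate}
\item[(a)] $\nu^i\ge0$, and $\nu^i=0$ if $f$ is an unfolding;
\item[(b)] $\rho^i=0$ for $i\ge d$, and in particular $\rho^{n-2}=0$;
\item[(c)] $\mu^i=0$ for $i>d$, and $\mu^d>0$ if $d\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:ses}, for $g=f_0$ and $g=f_{t_0}$ we have
\[
\lambda^i_{g,\z}+\lambda^i_{\Ndot_{V(g)},\z}
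=\lambda^i_{\Psi_g,\z}-\lambda^i_{\Idot_{V(g)},\z},\qquad
\lambda^i_{g,\z}=\lambda^i_{\Psi_g,\z}-\lambda^i_{\Qdot_{V(g)},\z}.
\]
Proposition~\ref{prop:commutator} gives the first equality below. The other two
come from Lemma~\ref{lem:specialize}, combined with \eqref{eq:K} and
\eqref{eq:ses2}.
\begin{align*}
\sum_p\lambda^i_{\Psi_{f_{t_0}},\z}(p)&=\lambda^i_{\Psi_{f_0},\z}(\0)+\rho^i,\\
\sum_p\lambda^i_{\Idot_{X_{t_0}},\z}(p)&=\lambda^i_{\Idot_{X_0},\z}(\0)+\nu^i,\\
\sum_p\lambda^i_{\Qdot_{X_{t_0}},\z}(p)&=\lambda^i_{\Qdot_{X_0},\z}(\0)+\mu^i .
\end{align*}
Subtracting yields \eqref{eq:M1} and \eqref{eq:M2}. Part (a) follows from the
perversity of $\Kdot$ and Lemma~\ref{lem:unfold}. Part (b) is
Proposition~\ref{prop:vanish}(b), together with $d\le\dim\Sigma f_0\le n-2$.
Part (c) is \eqref{eq:top} for the perverse sheaf $\phi_t\Qdot_X$, whose support
is $E$.
\end{proof}

For an unfolding with $d\le0$, this theorem and Lemma~\ref{lem:IPA} give
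\eqref{eq:H1} and \eqref{eq:H2} for every IPA-tuple, with no hypothesis on
$\wt X_0$. For a general deformation, (b) and (c) show that the L\^e numbers
detect the dimension of the instability.

\begin{cor}\label{cor:d}
We have $\lambda^i_{f_0,\z}(\0)=\sum_p\lambda^i_{f_{t_0},\z}(p)$ for all $i$ if
and only if $\0\notin E$. Otherwise, $d$ is the largest index for which equality
fails, and for $i=d$ the left-hand side is the larger.
\end{cor}

\begin{exm}\label{ex:all}
Let $n\ge3$, $a\ge1$ and $b\ge0$. In coordinates $z,x,y,w_1,\dots,w_{n-3}$, put
\[
f=y^2-xh^2,\qquad h=x^2+xz^a-tz^b+\textstyle\sum_jw_j^2 .
\]
This is an unfolding, with $\pi_t(z,u,w)=(z,\,u^2,\,u\,h|_{x=u^2},\,w)$.

Take $z_1=z$. Points of $\Theta^0(\psi_t\Qdot_X)$ are stratified critical points
of $z$, so near $\0$ they lie in $V(z)$. At a point $q\neq\0$ of $X_0\cap V(z)$,
either $f_0|_{V(z)}$ is non-singular, or $y=h=0$ and $w\ne0$. In the second case
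$t,z,x,y,h$ are part of a coordinate system. In both cases $X$ is locally a
product in the directions of $t$ and $z$. So $z_1$ is isolating in level $0$, and
it extends to an admissible tuple by Lemma~\ref{lem:generic}.

The polar surface $S_0$ is given by $y=w=0$ and $5x^2+3xz^a=tz^b$. Its only
defect curve is the $z$-axis. Along it, to lowest order in $t$,
\[
x\sim\tfrac13tz^{b-a},\qquad h\sim-\tfrac23tz^b,\qquad
f\sim-\tfrac4{27}\,z^{3b-a}\,t^3 .
\]
Hence $\rho^0=3b-a$, which can be any integer. Now adjoin $i$ variables on which
$f$ does not depend, and use them as the first coordinates. This shows that
$\rho^i$ takes every integer value whenever $i\le n-3$.

The case $n=3$, $a=1$, $b=0$ is easy to check directly. Here
$f_0=y^2-x^3(x+z)^2$ has $\lambda^0_{f_0,\z}(\0)=4$. The complex $\Ndot_{X_0}$
has rank one along a line and zero stalk at $\0$, so
$\lambda^0_{\Ndot_{X_0},\z}(\0)=1$. The double curve of $X_{t_0}$ is the conic
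$x^2+xz=t_0$, on which $z$ has two critical points, each contributing $1+1$. The
two sides of \eqref{eq:H1} are thus $5$ and $4$, in agreement with $\rho^0=-1$.
\end{exm}

For surfaces we obtain a double point formula that does not require finite
determinacy.

\begin{cor}\label{cor:surface}
Let $\pi_0:(\C^2,S)\to(\C^3,\0)$ be finite and generically one-to-one, with image
$V(f_0)$, and let $r=|S|$. Let $f$ be an unfolding for which $\pi_{t_0}$ is
stable, with $\kappa$ cross caps, $\theta$ triple points and image double curve
$D$ in $B_\epsilon$. Then the Milnor fiber of $f_0$ satisfies
\[
\chi(F_{f_0,\0})=r+3\kappa-\theta-2\chi(D)-\rho^0 .
\]
\end{cor}

\begin{proof}
Here $d\le1$, so $R=\rho^0[T^*_\0\U]$ by Propositions~\ref{prop:commutator}
and~\ref{prop:vanish}(c). Taking Euler characteristics of stalks at $\0$ gives
\[
\chi(F_{f_0,\0})+\rho^0=\int_{B_\epsilon\cap X_{t_0}}\chi(F_{f_{t_0},p})\,d\chi .
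\]
The Euler integral of $|\pi_{t_0}^{-1}(p)|$ over the same set is $r$. The
difference $\chi(F_{f_{t_0},p})-|\pi_{t_0}^{-1}(p)|$ is $0$ at smooth points,
$-2$ at double points, $1$ at cross caps and $-3$ at triple points. Its integral
is $-2(\chi(D)-\kappa-\theta)+\kappa-3\theta$.
\end{proof}

\begin{exm}\label{ex:none}
Let $f_0=z(y^2-x^3)$, so that $r=2$ and $\chi(F_{f_0,\0})=0$. Take any
stabilization. After a change of coordinates preserving $t$, its smooth sheet is
$V(z)$. The other sheet is an unfolding of the plane cusp with parameters $t$ and
$z$. By versality, we may write it as $y^2=x^3+a(t,z)x^2$. Stability forces
$a(t_0,0)\ne0$. So $\theta=1$, and $D$ is the union of a nodal cubic and a disk
through its node, whence $\chi(D)=0$. Corollary~\ref{cor:surface} gives
$\rho^0=1+3\kappa>0$. The conservation law therefore fails for every
stabilization of this surface.
\end{exm}

\subsection{Relationship with Teissier's Criterion}

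Let $\pi:Y\to X$ be the normalization of the total space, and let $Y_0$ be the
divisor of $t$ on $Y$. It is generically reduced, and hence reduced because $Y$
is normal. Its normalization is $\wt X_0$. The deformation admits a
\textbf{simultaneous normalization} if $Y_0$ is normal.

\begin{prop}\label{prop:teissier}
Let $\z$ be admissible.
\begin{enumerate}
\item[(a)] Formula \eqref{eq:H1} holds for $i=n-2$ if and only if $Y_0$ is smooth
in codimension one.
\item[(b)] If $\wt X_0$ has rational singularities, this happens if and only if
$f$ admits a simultaneous normalization. If $\wt X_0$ is smooth, it happens if
and only if $f$ is an unfolding.
\end{enumerate}
\end{prop}

For $n=2$ this is Teissier's criterion. In the algebraic setting, the passage
from (a) to (b) is due to Koll\'ar \cite[(22)]{Kollar}. For analytic germs we
give a proof by Elkik's method \cite{Elkik}.

\begin{proof}
(a) By Theorem~\ref{thm:main}(b) and \eqref{eq:top}, the identity holds if and
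only if $\Kdot$ vanishes at the generic point $q$ of each $(n-2)$-dimensional
component $Z$ of $\Sigma f_0$. Choose a Whitney stratification of $X$ in which
$X_0$, $Z$ and $\pi(\operatorname{Sing}Y)$ are unions of strata, and such that
$\pi$ is a covering over each stratum. Let $H\subseteq\U$ be a plane transverse
to $Z$ at $q$. Then $\D\times H$ is transverse to all strata near $q$, and
restriction to it commutes, up to shift, with $\psi_t$ and with the formation of
$\Idot$.

A normal space is Cohen--Macaulay outside a set of codimension three, so $Y$ is
Cohen--Macaulay over $q$. Thus $Y'=\pi^{-1}(\D\times H)$ is a Cohen--Macaulay
surface. Its singularities are isolated by transversality, so it is normal. At
each $y\in\pi^{-1}(q)$, the function $t$ defines a smoothing of the reduced curve
$Y'\cap Y_0$. If this curve has $r_y$ branches and delta invariant $\delta_y$,
the Milnor fiber has Euler characteristic $r_y-2\delta_y$, by Buchweitz and
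Greuel \cite{BG}. So
\[
\chi(\psi_t\Idot_X)_q=(-1)^{n-1}\sum_y(r_y-2\delta_y),\qquad
\chi(\Idot_{X_0})_q=(-1)^{n-1}\sum_yr_y .
\]
The generic rank of $\Kdot$ along $Z$ is therefore $2\sum_y\delta_y$. It is zero
if and only if $Y'\cap Y_0$ is smooth over $q$. This curve is a transverse slice
of $Y_0$, cut out by $n-2$ equations, so it is smooth over $q$ if and only if
$Y_0$ is. Since the singular locus of $Y_0$ lies over $\Sigma f_0$, this proves
(a).

(b) Suppose that $Y_0$ is smooth in codimension one and that $\wt X_0$ has
rational singularities. Let $\eta:\wt X_0\to Y_0$ be the normalization, and let
$\omega$ denote the reflexive canonical sheaf of a normal space. The residue
along the smooth part of $Y_0$ extends, by reflexivity, to a map
$t^{-1}\omega_Y\to\eta_*\omega_{\wt X_0}$ with kernel $\omega_Y$.

Let $\sigma:M\to Y$ be a projective resolution on which the strict transform
$M_0$ of $Y_0$ is smooth. By Grauert--Riemenschneider vanishing
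\cite{Takegoshi}, $R^1\sigma_*\omega_M=0$. So the residue map
$\sigma_*\omega_M(M_0)\to\sigma_*\omega_{M_0}$ is onto. Its source is contained
in $t^{-1}\omega_Y$, and its target is $\eta_*\omega_{\wt X_0}$ by rationality.
Hence $\omega_Y/t\omega_Y\cong\eta_*\omega_{\wt X_0}$. This module is
Cohen--Macaulay, so $\omega_Y$ is too.

Take a local finite projection $Y\to\C^n$. Over $\mathcal O_{\C^n}$, the module
$\mathcal O_Y$ is reflexive and its dual $\omega_Y$ is free. So $\mathcal O_Y$ is
free, and $Y$ is Cohen--Macaulay. Then $Y_0$ is Cohen--Macaulay and smooth in
codimension one, hence normal. If $\wt X_0$ is smooth, then $Y_0$ is a smooth
Cartier divisor. So $Y$ is smooth, $t$ is a submersion on it, and
$Y\cong\D\times\wt X_0$ over $\D$. The converse implications are immediate.
\end{proof}

\begin{thm}\label{thm:converse}
Suppose that $\wt X_0$ is smooth. For any deformation $f$ of $f_0$, the following
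are equivalent.
\begin{enumerate}
\item[(i)] $f$ is an unfolding with an isolated instability.
\item[(ii)] Formulas \eqref{eq:H1} and \eqref{eq:H2} hold for one, or
equivalently every, admissible $\z$.
\item[(iii)] For almost all $\ell$ and $\z$, formula \eqref{eq:H1} holds for both
$f$ and $f^{[1]}$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Then $f^{[1]}$ also satisfies (i), by Lemma~\ref{lem:unfold} and
Step 1 of the proof of Theorem~\ref{thm:growth}. So Theorem~\ref{thm:main} gives
(iii), and (ii) for every admissible $\z$.

If (iii) holds, or if (ii) holds for one $\z$, then $f$ is an unfolding by
Proposition~\ref{prop:teissier}. In case (ii), Corollary~\ref{cor:d} gives
$d\le0$. In case (iii), $f$ and $f^{[1]}$ are both unfoldings, so all of their
polar defects vanish by \eqref{eq:M1}. Theorem~\ref{thm:growth} then rules out
$d\ge1$.
\end{proof}

\subsection{Relationship with Finite Determinacy}

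\begin{thm}\label{thm:findet}
Let $\pi_0:(\C^{n-1},S)\to(\C^n,\0)$ be finite and generically one-to-one. The
following are equivalent.
\begin{enumerate}
\item[(i)] Every unfolding of $\pi_0$ satisfies \eqref{eq:H1} in admissible
coordinates.
\item[(ii)] Every unfolding of $\pi_0$ has $d\le0$.
\end{enumerate}
If they fail, there are an index $i$ and a sequence of unfoldings along which the
right-hand side of \eqref{eq:H1} tends to infinity, for almost all $\z$. If
$n\le15$, or if $\pi_0$ has corank at most one, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $\pi_0$ is finitely determined.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} shows that (ii) implies (i). Suppose that some unfolding
$f$ has $d\ge1$. The $f^{[k]}$ are unfoldings by Lemma~\ref{lem:unfold}. By
\eqref{eq:M1} and Theorem~\ref{thm:growth}, the right-hand side of \eqref{eq:H1}
for $f^{[k]}$ and $i=d-1$ tends to infinity with $k$. So (i) fails.

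If (iii) holds, then by (S1) every unfolding is locally trivial along
$X_0\setminus\{\0\}$. This gives (ii).

Now assume that $n\le15$ or that the corank is at most one, and that (iii) fails.
By (S1), the set $J$ over which $\pi_0$ is unstable has dimension $e\ge1$ at
$\0$. Also $e\le n-2$, since $\pi_0$ is stable over smooth points of $X_0$. Let
$\pi$ be a stabilization, as in (S3), with image $X$. Choose a Whitney
stratification of $X$ that satisfies Thom's condition $a_t$, such that $\pi$ is a
covering over each stratum. We also require $X_0$, $J$, and the loci where the
maps $\pi_t$ have a given stable type to be unions of strata.

Let $q$ lie in an $e$-dimensional stratum of $J$, and let $H\subseteq\U$ be an
affine subspace of codimension $e$ transverse to $J$ at $q$. By the Thom
condition, $H$ is transverse near $q$ to the strata of $X_t$, and hence to
$\pi_t$, for all small $t$. Let $\pi_t^H:\pi_t^{-1}(H)\to H$ be the restriction.
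By (S2), $\pi_0^H$ is stable away from $q$, and the maps $\pi_t^H$ form a
stabilization of it. The germ of $\pi_0$ over $q$ is unstable and is an unfolding
of $\pi_0^H$, so $\pi_0^H$ is unstable over $q$.

By (S4), the function $t$ has non-zero vanishing cycles on $X\cap(\D\times H)$ at
$q$. By (C3) and (C4), some $\xi\in SS(\Qdot_X)_q$ restricts to $dt$ on
$\D\times H$. Both $\xi$ and $dt$ vanish on the complementary subspace $T_qJ$, so
$\xi=dt$, and $q\in E$. As this holds for all such $q$, we get $d\ge e\ge1$, and
(ii) fails.
\end{proof}

\subsection{Related Results in the Literature}\label{subsec:literature}

\begin{rem}
The case $d\le0$ of \eqref{eq:M2} goes back to Massey and Siersma \cite{MS} and
to Massey \cite{lecycles,IPA}. For finitely determined map germs, Houston
\cite{Houston} relates the Euler characteristic of the Milnor fiber of the image
to a stable perturbation. The new feature of Corollary~\ref{cor:surface} is that
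finite determinacy is not assumed.
\end{rem}

\begin{rem}
Nadler \cite{Nadler} gives a microlocal condition under which iterated nearby
cycles commute. Hof \cite{Hof} gives flatness conditions under which a
deformation preserves the Milnor fiber. These are sufficient conditions for good
behavior. Proposition~\ref{prop:commutator} assumes no such condition and
computes the numerical discrepancy. The use of tame symbols to compare the two
orders of intersecting with a pair of divisors is standard. It is one way to
prove the commutativity theorem \cite[Theorem 2.4]{Fulton}.
\end{rem}

\begin{rem}
Chiang-Hsieh and Lipman \cite{CL} and Koll\'ar \cite{Kollar} extend Teissier's
criterion to projective families, using the Hilbert polynomials of the normalized
fibers. Proposition~\ref{prop:teissier} is local and uses a single number, but
part (b) restricts the singularities of $\wt X_0$.
\end{rem}

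\section{Appendix: Characteristic Cycles}\label{sec:appCC}

Here $\Pdot$ is a perverse sheaf on a complex manifold. General references are
\cite{KS} and \cite{MaS}.

\begin{enumerate}
\item[(C1)] The characteristic cycle $CC(\Pdot)$ is an effective sum of conormal
varieties, with support the microsupport $SS(\Pdot)$. It is additive in exact
sequences. It determines, and is determined by, the function
$p\mapsto\chi(\Pdot)_p$. Covectors in $SS(\Pdot)$ vanish on the strata of any
Whitney stratification adapted to $\Pdot$ \cite[Chapters VIII--X]{KS}.

\item[(C2)] Let $g$ be reduced, and let $G_g$ be the closure of the graph of
$[dg]$ in the projectivized cotangent bundle. Then
$\PP CC(\Psi_g)=G_g\cdot V(g)$ \cite{Ginsburg,BMM}. Moreover,
$SS(\Psi_g)=SS(\Qdot_{V(g)})$; see \cite[Section 2]{Hepler}.

\item[(C3)] A submanifold $M$ of codimension $c$ is \textbf{non-characteristic}
at $q$ if no non-zero element of $SS(\Pdot)_q$ vanishes on $T_qM$. In that case
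$\Pdot|_M[-c]$ is perverse near $q$, and its characteristic cycle is the
pull-back of $CC(\Pdot)$. So its microsupport over $q$ consists exactly of the
restrictions of the elements of $SS(\Pdot)_q$ \cite[Sections 9.4 and 10.3]{KS}.

\item[(C4)] For an analytic function $h$, we have
$\supp\phi_h\Pdot=\{q\in V(h):d_qh\in SS(\Pdot)\}$ \cite[Section 3]{enriched}.

\item[(C5)] Let $\Pdot$ be perverse on $\D\times\U$. Near the origin, there is an
effective conic cycle $\mathcal L$ in $\D\times T^*\U$, with no component in
$V(t)$, such that
\[
\mathcal L\cdot V(t)=CC(\psi_t\Pdot),\qquad
\mathcal L\cdot V(t-t_0)=CC(\Pdot_{t_0})
\]
for small $t_0\ne0$ \cite{Sabbah,Ginsburg,MaS}. For such $t_0$, the hyperplane
$V(t-t_0)$ is transverse to a fixed Whitney stratification. So it is
non-characteristic, and if $\Pdot$ is $\Psi_f$, $\Qdot_X$ or $\Idot_X$, then
$\Pdot_{t_0}$ is $\Psi_{f_{t_0}}$, $\Qdot_{X_{t_0}}$ or $\Idot_{X_{t_0}}$.

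\item[(C6)] If $u$ is a unit, then $CC(\psi_{ut}\Pdot)=CC(\psi_t\Pdot)$. That is,
the specialization of constructible functions depends only on the divisor
\cite{Verdier}.
\end{enumerate}

\section{Appendix: Stable Maps}\label{sec:appmaps}

Let $\pi_0:(\C^{n-1},S)\to(\C^n,\0)$ be a finite map germ. Statements (S1)--(S3)
belong to the standard theory \cite{MN}. In (S3) and (S4) we assume that
$n\le15$, which is the range of Mather's nice dimensions, or that $\pi_0$ has
corank at most one.

\begin{enumerate}
\item[(S1)] Every unfolding of a stable germ is trivial, and hence stable. The
set over which $\pi_0$ is unstable is analytic. It is contained in $\{\0\}$ if
and only if $\pi_0$ is finitely determined (the Mather--Gaffney criterion).

\item[(S2)] Suppose that a submanifold of the target of a stable map is
transverse to the loci of constant stable type. Then the restriction of the map
over that submanifold is stable.

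\item[(S3)] Only finitely many stable types occur in deformations of $\pi_0$, and
their loci are constructible. The germ $\pi_0$ has a \textbf{stabilization}, that
is, an unfolding with $\pi_t$ stable over a fixed neighborhood of $\0$ for all
small $t\neq0$.

This does not require finite determinacy. A finite germ has a stable unfolding.
In the range considered, the target of that unfolding is the union of finitely
many loci of constant stable type and an analytic set of codimension greater than
$n$. Restrict to a generic line through the origin of the parameter space. By
Sard's theorem and the curve selection lemma, the fibers over small non-zero
points of the line are transverse to those loci and miss that set. Then (S2)
applies.

\item[(S4)] Suppose that $\pi_0$ is finitely determined and not stable. Then its
image Milnor number is positive. That is, the Milnor fiber of $t$ on the image of
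a stabilization has non-zero reduced rational homology. This is a theorem of
Gim\'enez Conejero and Nu\~no-Ballesteros \cite{GN}.
\end{enumerate}

\end{document}
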